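# Geometric Bass martingales for several assets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric martingale Benamou–Brenier problem asks for the positive martingale with given initial and terminal laws which is closest to a Black–Scholes model. For one asset it is solved by a change of numeraire. We solve it for any number of assets, with any non-degenerate correlation, and more generally for any smooth, bounded and invertible reference local volatility. For all marginals in convex order with finite first and logarithmic moments, the optimiser exists, is unique, and is a functional of its starting point and of the driving Brownian motion. On each irreducible component the dual problem is attained by a convex potential. The optimiser is there a smooth elliptic diffusion, given by the gradient of a solution to a quasilinear parabolic equation which takes the place of the heat equation. As a consequence, any consistent set of single-name, index and cross-rate smiles at finitely many maturities has a unique closest calibrated model, and this is a local volatility model.

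## 1. Introduction

The Benamou–Brenier formula presents quadratic optimal transport as a least action problem. Its martingale version [2, 13] minimises $\mathbb E\int_0^1|\Sigma_t-\mathrm{Id}|^2dt$ over martingales $dM_t=\Sigma_tdB_t$ with prescribed laws at times $0$ and $1$. This *arithmetic* problem is well understood in every dimension. It has a unique optimiser [2]. For irreducible marginals the optimiser is a Bass martingale, that is, the conditional expectation process of the gradient of a convex function evaluated at a Brownian endpoint [3]. In general it splits into Bass martingales [21] along the irreducible components of De March and Touzi [10]. It can be computed by a Sinkhorn-type algorithm [12].

In finance the marginals come from option prices, and one wants the calibrated model closest to a reference model. The natural reference is then geometric Brownian motion, and closeness is measured on returns. Backhoff, Loeper and Obłój [4] and Beiglböck, Pammer and Riess [6] solved this *geometric* problem for one asset. They used the change of numeraire of Campi, Laachir and Martini [9], which turns it into the arithmetic problem for different marginals.

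We consider $d$ assets. Given laws $\mu_0,\mu_1$ on $(0,\infty)^d$ and a smooth bounded map $\bar\sigma$ from $(0,\infty)^d$ to the invertible $d\times d$ matrices, the problem is

$$
\inf\ \mathbb E\int_0^1|\sigma_t-\bar\sigma(S_t)|^2dt,\qquad dS_t=\operatorname{diag}(S_t)\,\sigma_t\,dB_t,\quad S_0\sim\mu_0,\quad S_1\sim\mu_1. \tag{G-mBB}
$$

The infimum runs over martingales $S$ on filtered spaces carrying a $d$-dimensional Brownian motion $B$. Constant $\bar\sigma$ is the correlated Black–Scholes model.

The known methods do not apply to (G-mBB). Each asset has its own share measure, and passing to one of them simplifies only one row of $\sigma$. The arguments of [2, 3, 21] rest on a static reformulation and on an explicit Gaussian convolution, and neither is available. The general existence results of [11, 13, 23] need a cost which is superlinear in the covariance, while here the growth is linear. The $q$-Bass and $q_x$-Bass martingales of [1, 17, 18, 24] allow non-Gaussian references, but they optimise the covariance with a reference transition kernel over a time step, which is a different criterion.

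We show that the whole structure of the arithmetic theory nevertheless survives (Theorems 3.1 and 3.3). For constant $\bar\sigma$ and irreducible full-dimensional marginals, the optimiser is

$$
S_t=\nabla u(t,Y_t),\qquad S^i_t\,dY^i_t=dW^i_t,\qquad \partial_tu+\frac12\sum_{i,j}(\bar\sigma\bar\sigma^\top)_{ij}\frac{\partial_{ij}u}{\partial_iu\,\partial_ju}=0, \tag{1.1}
$$

where $u$ is smooth and strictly convex in space, and $W^i$ is a Brownian motion under the $i$-th share measure. For $d=1$ this is the system derived formally in [4, Sec. 4].

The proofs come from one comparison. Separating two states at distance $r$ during a time $h$ gains an amount of order $r\sqrt h$. Freeing that time, by running the rest of the model faster, costs only an amount of order $h$. This excludes jumps, makes the value function strongly convex, and gives pathwise uniqueness.

Several ingredients have precedents. The Legendre transform of the dual equation is taken from [16, 4]. Our use of time scaling is a version of the homogeneity argument of Bénilan and Crandall [7]. Step 4 of Proposition 4.4 is a constant rank theorem in the spirit of Caffarelli and Friedman [8]. Reading the irreducible components off a dual optimising sequence follows [3, 21]. We do not treat references driven by a non-traded factor, and we do not propose a numerical scheme.

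## 2. Preliminaries

It costs nothing to work in a setting which contains both the arithmetic and the geometric problem. Let $D\subset\mathbb R^d$ be open and convex. Let $\varphi:D\to[0,\infty)$ be smooth, with $\nabla^2\varphi>0$ and with compact sublevel sets. In particular $|x|\le C(1+\varphi(x))$. For matrices write $\langle\Sigma,\Sigma'\rangle=\operatorname{tr}(\Sigma^\top\Sigma')$ and $|\Sigma|_x^2=\langle\Sigma,\nabla^2\varphi(x)\Sigma\rangle$. Let $\bar\Sigma$ be a smooth map from $D$ to the invertible matrices, and put

$$
\Gamma=\nabla^2\varphi\,\bar\Sigma,\qquad f(x)=\tfrac12|\bar\Sigma(x)|_x^2,\qquad G(x,\Sigma)=\langle\Gamma(x),\Sigma\rangle-f(x).
$$

Our standing assumption is $\kappa:=\sup_Df<\infty$. The *geometric case* is

$$
D=(0,\infty)^d,\qquad\varphi(s)=\sum_i(s_i-1-\log s_i),\qquad\bar\Sigma(s)=\operatorname{diag}(s)\bar\sigma(s).
$$

There $|\operatorname{diag}(s)\sigma|_s=|\sigma|$ and $\Gamma(s)=\operatorname{diag}(s)^{-1}\bar\sigma(s)$.

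Let $C_\varphi$ be the space of continuous functions on $D$ bounded by a multiple of $1+\varphi$. Let $\mathcal P_\varphi$ be the set of probabilities on $D$ which integrate $\varphi$, with the metrisable weak topology induced by $C_\varphi$. We write $\preccurlyeq_{cx}$ for the convex order and $\operatorname{ri}$ for the relative interior.

For $p\in\mathcal P_\varphi$ set $I(p)=\operatorname{ri}\operatorname{conv}\operatorname{supp}p$. This set contains the barycentre of $p$. The barycentres of the probabilities with bounded $p$-density form a dense convex subset of the closed convex hull of $\operatorname{supp}p$, so they cover $I(p)$. Hence $I(p)\subset D$, and by Jensen's inequality

$$
\chi(z)\le C_{z,p}\int\chi\,dp\qquad\text{for }z\in I(p)\text{ and all convex }\chi:D\to[0,\infty). \tag{2.1}
$$

A proper lower semicontinuous (l.s.c.) convex function $\chi$ on $D$ is a countable supremum of affine functions. So, for an integrable $Z$ and an integrable $\mathcal G$-measurable $D$-valued $X$,

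$$
\mathbb E[Z|A]\ge\chi(\mathbb E[X|A])\ \text{ for all non-null }A\in\mathcal G\quad\Longrightarrow\quad\mathbb E[Z|\mathcal G]\ge\chi(X). \tag{2.2}
$$

A *relaxed model* on $[t,t']$ consists of a filtered space satisfying the usual conditions, a $d$-dimensional Brownian motion $B$, and a càdlàg martingale $S$ whose terminal law is in $\mathcal P_\varphi$. It starts *from $x$* if $\mathbb ES_t=x$, so an initial jump is allowed. It starts *from $\mu_0$* if there is an $\mathcal F_t$-measurable $S_{t-}\sim\mu_0$ with $\mathbb E[S_t|S_{t-}]=S_{t-}$. We define $\Sigma$ by $d[S,B]_r=\Sigma_rdr$. Then $\langle S^c\rangle-\int\Sigma\Sigma^\top dr$ is non-decreasing. We drop the word "relaxed" when there is no initial jump and $dS=\Sigma\,dB$.

By Doob's inequality for $\varphi(S)$, almost every path stays in a compact subset of $D$. If $S$ is stopped on leaving a compact set, its supremum is integrable, so integrals of bounded processes against it are true martingales. Itô's formula and localisation give

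$$
\mathbb E\int_t^{t'}|\Sigma_r|_{S_r}^2dr\le2\,\mathbb E[\varphi(S_{t'})-\varphi(S_t)], \tag{2.3}
$$

with equality for models. The *gain* $J_{t,\tau}(S)=\mathbb E\int_t^\tau G(S_r,\Sigma_r)dr$ is therefore finite, since $|G(x,\Sigma)|\le\sqrt{2\kappa}\,|\Sigma|_x+\kappa$. We write $J(S)$ for the gain over the whole interval.

Relaxed models can be mixed by an initial coin toss, restricted to a subinterval, and reweighted by a bounded density measurable at the initial time. One with finitely many terminal values can be continued by relaxed models from those values. Finally, Brownian scaling moves a relaxed model to an interval whose length is $\theta^2$ times the original one. This keeps the terminal law and changes the gain to

$$
\theta R(S)-\theta^2F(S),\qquad\text{where}\quad R(S)=\mathbb E\int\langle\Gamma(S_r),\Sigma_r\rangle dr,\quad F(S)=\mathbb E\int f(S_r)dr. \tag{2.4}
$$

**Lemma 2.1.** *For each compact convex $K\subset D$ there is $c_K>0$ with the following property. For $a,b\in K$, every interval of length $h$ carries a model from $(a+b)/2$ which ends at $a$ or $b$ with equal probabilities and has gain at least $c_K|a-b|\sqrt h-\kappa h$.*

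*Proof.* Let $a\ne b$. Let $\beta$ and $W$ be independent Brownian motions of dimensions $1$ and $d$. The martingale $p_r=\mathbb P(\beta_h>0|\beta_r)$ satisfies $dp=q\,d\beta$, with $q>0$ and $\mathbb E\int_0^hq\,dr=\mathbb E[\beta_h^+]=\sqrt{h/2\pi}$. Put $S=a+p(b-a)$, and let $n$ be the unit vector along $\Gamma(S)^\top(b-a)$. Then $dB=n\,d\beta+(\mathrm{Id}-nn^\top)dW$ defines a Brownian motion, and $dS=q(b-a)n^\top dB$. Thus $\langle\Gamma(S),\Sigma\rangle=q\,|\Gamma(S)^\top(b-a)|$. The claim follows because $\Gamma^{-1}$ is bounded on $K$. ∎

**Lemma 2.2.** *Let $\chi$ be proper, l.s.c. and convex on $D$, and let $x_*\in\operatorname{ri}\operatorname{dom}\chi$. Let $S$ be a relaxed model on $[t,t']$ from $x$ with $\mathbb E\chi(S_{t'})<\infty$. Then there are relaxed models $S^n$ from $(1-\frac1n)x+\frac1nx_*$, each with finitely many terminal values, all in $\operatorname{ri}\operatorname{dom}\chi$, such that*
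$$\limsup\mathbb E\chi(S^n_{t'})\le\mathbb E\chi(S_{t'})\qquad\text{and}\qquad J(S^n)\to J(S).$$

*Proof.* Take finite $\sigma$-fields $\mathcal G_n$ increasing to $\sigma(S_{t'})$. Let $S^n$ be the martingale with terminal value $(1-\frac1n)\mathbb E[S_{t'}|\mathcal G_n]+\frac1nx_*$. Jensen's inequality gives the claims on $\chi$ and a uniform bound on $\mathbb E\varphi(S^n_{t'})$.

We have $S^n_{t'}\to S_{t'}$ in $L^1$. By the weak type inequalities of Doob and Burkholder, both $\sup|S^n-S|$ and $[S^n-S]_{t'}$ tend to $0$ in probability. Hence $G(S^n,\Sigma^n)\to G(S,\Sigma)$ in $dr\otimes\mathbb P$-measure. By (2.3) this sequence is bounded in $L^2$, so the gains converge. ∎

The next lemma is a compactness statement in the style of Meyer and Zheng [19].

**Lemma 2.3.** *Let $S^n$ be relaxed models on $[0,1]$ from $\mu_0^n$ with terminal laws $\mu_1^n$, and let $\mu_i^n\to\mu_i$ in $\mathcal P_\varphi$. Then there is a relaxed model $S$ from $\mu_0$ with terminal law $\mu_1$ such that $J(S^n)\to J(S)$ along a subsequence.*

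*Proof.* We take $B^n_0=0$. By (2.3), $\sigma^n=\nabla^2\varphi(S^n)^{1/2}\Sigma^n$ is bounded in $L^2(dt\otimes\mathbb P)$. Put $Z^n=\int_0^\cdot\sigma^ndt$. For $k\in\mathbb N$ let $\tau^n_k=1\wedge\inf\{t:\varphi(S^n_t)+|B^n_t|>k\}$, so that $\mathbb P(\tau_k^n<1)\le C/k$. With $q$ ranging over the rationals of $[0,1]$, the families

$$
S^n_{0-},\quad(S^n_q)_q,\quad(S^n_{q\wedge\tau^n_k})_{q,k},\quad(\tau^n_k)_k,\quad B^n,\quad Z^n
$$

are tight, the last two in the uniform topology. By Skorokhod's representation we may assume that a subsequence converges a.s., with limits $S_{0-}$, $\hat S_q$, $\hat S^k_q$, $\tau_k$, $B$, $Z$.

Let $\mathcal G_q$ be generated by $S_{0-}$ and by $\hat S_{q'},\hat S^k_{q'},\tau_k\wedge q',B_{q'},Z_{q'}$ for $q'\le q$ and all $k$. Let $(\mathcal F_t)$ be its usual right-continuous augmentation. The $S_1^n$ are uniformly integrable, so the martingale relations pass to the limit. Thus $B$ is an $(\mathcal F_t)$-Brownian motion, and $S_t=\mathbb E[\hat S_1|\mathcal F_t]$ is a relaxed model with the required marginals. The martingale $S^k_t=\mathbb E[\hat S_1^k|\mathcal F_t]$ agrees with $S$ on $[0,\tau_k)$.

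Let $\Phi(z)=\sqrt{1+|z|^2}-1$. For $q\le t<q'$,

$$
\mathbb E\big[\Phi(S^n_t)-\Phi(S^n_q)-\nabla\Phi(S^n_q)\cdot(S^n_t-S^n_q)\big]\le\mathbb E\Phi(S^n_{q'})-\mathbb E\Phi(S^n_q),
$$

and likewise for the limit. Integrate in $t$ over a grid of mesh $1/m$: the right-hand side sums to $O(1/m)$. As $\Phi$ is strictly convex, the step approximations of $S^n$ converge in measure, uniformly in $n$. Therefore $S^n\to S$ in $dt\otimes\mathbb P$-measure. Also $\sigma^n\to\sigma:=dZ/dt$ weakly in $L^2$. Put $\Sigma=\nabla^2\varphi(S)^{-1/2}\sigma$. Since $f$ and $(\nabla^2\varphi)^{1/2}\bar\Sigma$ are bounded and continuous, $J(S^n)\to\mathbb E\int_0^1G(S,\Sigma)dt$.

It remains to check that $d[S,B]=\Sigma\,dt$. Consider the martingale

$$
S^n_{q\wedge\tau^n_k}(B^n_{q\wedge\tau^n_k})^\top-\int_0^{q\wedge\tau_k^n}\Sigma^n_tdt .
$$

Its first term converges in $L^1$ and its second weakly in $L^2$. So $S^k_tB_{t\wedge\tau_k}^\top-\int_0^{t\wedge\tau_k}\Sigma\,dr$ is a martingale, and $d[S,B]=\Sigma\,dt$ on $[0,\tau_k)$. Let $k\to\infty$. ∎

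## 3. Main results

Fix $\mu_0\preccurlyeq_{cx}\mu_1$ in $\mathcal P_\varphi$. In the geometric case, membership of $\mathcal P_\varphi$ means that each $s_i$ and each $\log s_i$ is integrable. By the equality in (2.3), a model with these marginals has cost

$$
\mathbb E\int_0^1|\Sigma_t-\bar\Sigma(S_t)|^2_{S_t}dt=2\int\varphi\,d(\mu_1-\mu_0)-2J(S). \tag{3.1}
$$

In the geometric case this is the cost in (G-mBB). Minimising it amounts to maximising $J$. Let $\mathbf P(\mu_0,\mu_1)$ be the supremum of $J$ over relaxed models with these marginals.

For a proper l.s.c. convex function $\psi$ on $D$, let $I_\psi=\operatorname{ri}\operatorname{dom}\psi$ and

$$
v^\circ(t,x)=\inf\big\{\mathbb E\psi(S_1)-J(S):\ S\text{ a relaxed model on }[t,1]\text{ from }x\big\},\qquad v^\circ(1,\cdot)=\psi. \tag{3.2}
$$

By mixing, $v^\circ$ is convex in $x$. We call $\psi$ a *potential* if $v^\circ(0,x)>-\infty$ for some $x\in I_\psi$. Its *value function* $v^\psi(t,\cdot)$ is the l.s.c. envelope of $v^\circ(t,\cdot)$ on $D$. The two agree on $I_\psi$. A relaxed model on $[0,1]$ from $x\in I_\psi$ is *$\psi$-optimal* if it attains $v^\psi(0,x)$.

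**Theorem 3.1.** *The cost (3.1) has a minimiser among models with marginals $\mu_0,\mu_1$. The law of $(S,B)$ is the same for all minimisers, and $S$ is adapted to the filtration generated by $S_0$ and $B$. Moreover*

$$
J(S)=\mathbf P(\mu_0,\mu_1)=\inf\Big\{\int\psi\,d\mu_1-\int v^\psi(0,\cdot)\,d\mu_0:\ \psi\in C_\varphi\text{ a potential}\Big\}. \tag{3.3}
$$

To describe the optimiser, let $I\subset D$ be relatively open and convex. Let $L$ be the linear space parallel to $I$, and $\Pi$ the orthogonal projection onto $L$. Derivatives of functions on $I$ are taken along $L$, and inverse Hessians are extended by $0$ on $L^\perp$.

**Definition 3.2.** Let $v$ be a smooth function on $(0,1)\times I$, with positive definite Hessian, which solves

$$
\partial_tv=\max_{\operatorname{range}\Sigma\subset L}\Big\{G(x,\Sigma)-\tfrac12\langle\Sigma,\nabla^2v\,\Sigma\rangle\Big\}=\tfrac12\langle\Gamma,(\nabla^2v)^{-1}\Gamma\rangle-f. \tag{3.4}
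$$

The maximiser is $\Sigma^v=(\nabla^2v)^{-1}\Gamma$. A model $S$ is a *Bass martingale on $I$ generated by $v$* if $S_t\in I$ for all $t<1$ and $dS_t=\Sigma^v(t,S_t)dB_t$. In the geometric case we call it a *geometric Bass martingale*.

**Theorem 3.3.** *Let $S$ be the optimiser, and let $\pi_x$ be the law of $S_1$ given $S_0=x$. There is a family $\mathcal I$ of pairwise disjoint, relatively open, convex subsets of $D$, and for each $I\in\mathcal I$ a potential $\psi_I$ with $I_{\psi_I}=I$, such that the following hold.*

1. *For $\mu_0$-a.e. $x$, the set $I(\pi_x)$ is the member of $\mathcal I$ containing $x$. Every martingale coupling $\pi'$ of $\mu_0$ and $\mu_1$ satisfies $\operatorname{supp}\pi'_x\subset\overline{I(\pi_x)}$ for $\mu_0$-a.e. $x$.*

2. *For $\mu_0$-a.e. $x$, with $I=I(\pi_x)$ and $v=v^{\psi_I}$, the optimiser conditioned on $S_0=x$ is $\psi_I$-optimal and is a Bass martingale on $I$ generated by $v$. For $0<t<1$ its marginal is equivalent to Lebesgue measure on $I$. These properties determine $\psi_I$ up to an affine function.*

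3. *Under the same conditioning, $Y_t=\nabla v(t,S_t)$ extends continuously to $[0,1]$, satisfies $Y_1\in\partial\psi_I(S_1)$, and solves*
$$
dY_t=\Pi\big(\Gamma(S_t)\,dB_t+\nabla_xG(S_t,\Sigma_t)\,dt\big). \tag{3.5}
$$

The maximality in part 1 is the defining property of the irreducible components in [10]. In particular the sets $I(\pi_x)$ do not depend on the reference model. Part 2 is dual attainment on each component.

Following [3], the pair $(\mu_0,\mu_1)$ is *irreducible* if, whenever $\mu_0(A)>0$ and $\mu_1(A')>0$, some martingale coupling charges $A\times A'$.

**Corollary 3.4.** *If $(\mu_0,\mu_1)$ is irreducible, the optimiser is a single Bass martingale on $I(\mu_1)$. Suppose in addition that we are in the geometric case, that $\bar\sigma$ is constant with rows $\bar\sigma^i$, and that $\mu_1$ is not carried by a hyperplane. Then (1.1) holds for $0<t<1$, and $W^i/|\bar\sigma^i|$ is a Brownian motion under $d\mathbb P^i=(S_1^i/\mathbb ES_1^i)\,d\mathbb P$.*

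**Remark 3.5.** We do not claim that every Bass martingale is optimal for its own marginals. This can fail already in the arithmetic case [5].

Section 4 proves the duality and the smoothness of value functions. Section 5 identifies the $\psi$-optimal models, and Section 6 deduces the two theorems. Corollary 3.4 is proved in Section 7.

## 4. Kantorovich duality and the value function

**Proposition 4.1.** *The supremum $\mathbf P(\mu_0,\mu_1)$ is attained by a relaxed model, and it equals the infimum in (3.3).*

*Proof.* By Strassen's theorem there is a relaxed model with the given marginals, consisting of one initial jump. Lemma 2.3 then gives a maximiser. The inequality $\le$ follows from (2.2), applied with $\mathcal G=\sigma(S_{0-})$.

For the converse, the map $\nu\mapsto\mathbf P(\mu_0,\nu)\in[-\infty,\infty)$ on $\mathcal P_\varphi$ is concave by mixing and upper semicontinuous by Lemma 2.3. The Fenchel–Moreau theorem yields

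$$
\mathbf P(\mu_0,\mu_1)=\inf_{\chi\in C_\varphi}\Big\{\int\chi\,d\mu_1-\mathcal W(\chi)\Big\},\qquad\mathcal W(\chi)=\inf\{\mathbb E\chi(S_1)-J(S):S\text{ relaxed, from }\mu_0\}.
$$

Fix $\chi$ with $\mathcal W(\chi)>-\infty$, and let $w(x)$ be the same infimum over relaxed models from $x$. Then $w$ is convex and $w\le\chi+\kappa$. So $w$ is either identically $-\infty$ or finite and continuous.

Fix a compact $K\subset D$ and a fine cubic grid. If $S_{0-}\in K$, make a martingale jump to the vertices of the grid cube containing $S_{0-}$, and continue nearly optimally from there. Otherwise stay constant. Refining the grid and then letting $K\uparrow D$ shows that $w$ is finite and that $\mathcal W(\chi)\le\int w\,d\mu_0$.

The convex envelope $\psi$ of $\chi$ lies between $w-\kappa$ and $\chi$, so it is in $C_\varphi$. To a relaxed model with finitely many terminal values we can add a final jump which nearly realises the envelope at each of them. With Lemma 2.2 this gives $w\le v^\circ(0,\cdot)$, where $v^\circ$ is built from $\psi$. Hence $\psi$ is a potential, and

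$$
\int\psi\,d\mu_1-\int v^\psi(0,\cdot)\,d\mu_0\le\int\chi\,d\mu_1-\mathcal W(\chi).\qquad∎
$$

For the rest of this section and in Section 5 we fix a potential $\psi$. We write $I=I_\psi$, $v=v^\psi$, and

$$
u(t,y)=\sup_{x\in D}\{x\cdot y-v(t,x)\}.
$$

Subtracting an affine function from $\psi$ subtracts it from $v$ and does not change the optimal models. The convex function $v^\circ(0,\cdot)$ has domain $\operatorname{dom}\psi$ and is finite at a point of $I$, so it has an affine minorant. We may therefore assume $v^\circ(0,\cdot)\ge\kappa$.

**Lemma 4.2.** *We have $\psi\ge0$ and*

$$
(1-\sqrt{1-t})\,\psi\le v(t,\cdot)\le\psi+\kappa(1-t),\qquad0<t\le1, \tag{4.1}
$$

$$
|v(t,x)-v(t',x)|\le C_\delta(1+\psi(x))|t-t'|,\qquad t,t'\in[\delta,1-\delta],\ x\in\operatorname{dom}\psi. \tag{4.2}
$$

*The function $v$ is jointly l.s.c. on $(0,1)\times D$, and $(\theta,y)\mapsto u(1-\theta^2,y)+\kappa\theta^2$ is convex.*

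*Proof.* By (2.4), for $x\in\operatorname{dom}\psi$ and $\theta\in[0,1]$,

$$
v^\circ(1-\theta^2,x)-\kappa\theta^2=\inf_S\big\{\mathbb E\psi(S_1)-\theta R(S)-\theta^2(\kappa-F(S))\big\},
$$

where $S$ runs over relaxed models on $[0,1]$ from $x$. This function of $\theta$ is concave, since $F\le\kappa$. It equals $\psi(x)$ at $0$ and is non-negative at $1$. The constant model shows that it is at most $\psi(x)$. This gives $\psi\ge0$, and (4.1) and (4.2) for $v^\circ$.

Both estimates pass to $v$, because $v(t,\cdot)$ and $\psi$ are the limits of $v^\circ(t,\cdot)$ and $\psi$ along segments issued from a point of $I$ [20, Thm. 7.5]. Together they give joint lower semicontinuity. The last claim holds because the supremum defining $u$ may be restricted to $I$. ∎

**Lemma 4.3.** *Let $S$ be a relaxed model on $[t,1]$ from $x$ with $\mathbb E\psi(S_1)<\infty$. Then $M_r=v(r,S_r)-\int_t^rG(S,\Sigma)$ is a submartingale on $[t,1]\cap(0,1]$. For every stopping time $\tau>0$ with $t\le\tau\le t'<1$,*

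$$
v(t,x)\le\mathbb E\,v(\tau,S_\tau)-J_{t,\tau}(S)\le\mathbb E\psi(S_1)-J(S). \tag{4.3}
$$

*For $a,b$ in a compact convex $K\subset D$ and $0\le t<t+h\le1$,*

$$
v\Big(t,\frac{a+b}2\Big)\le\frac{v(t+h,a)+v(t+h,b)}2-c_K|a-b|\sqrt h+\kappa h. \tag{4.4}
$$

*Proof.* For $r>t$, apply Lemma 2.2 on $[t,r]$ with $\chi=v(r,\cdot)$, and continue each $S^n$ nearly optimally from its finitely many terminal values. In the limit we get $v(t,x)\le\mathbb EM_r$. For $r=t>0$ this is Jensen's inequality. Combined with Lemma 2.1, it gives (4.4). Applied at later starting times after conditioning on events, and combined with (2.2), it gives the submartingale property.

Optional sampling now proves (4.3) when $\tau$ takes finitely many values. In general, take such stopping times $\tau_n\downarrow\tau$. The right inequality passes to the limit by lower semicontinuity and Fatou's lemma. For the left one, use $\tau_n$ with $S$ stopped at $\tau$. We have $\mathbb Ev(\tau_n,S_\tau)\to\mathbb Ev(\tau,S_\tau)$ by (4.1), (4.2) and dominated convergence. ∎

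Let $\Omega$ be the set of $(t,y)\in(0,1)\times\mathbb R^d$ for which the supremum defining $u(t,y)$ is attained in $D$. Put $A=\Gamma\Gamma^\top$.

**Proposition 4.4.** *The set $\Omega$ is open, $u$ is smooth on $\Omega$, and*

$$
\partial_tu+\tfrac12\operatorname{tr}\big(A(\nabla u)\nabla^2u\big)=f(\nabla u). \tag{4.5}
$$

*For $(t,y)\in\Omega$ the only maximiser is $\nabla u(t,y)$, and it lies in $I$. The function $v$ is smooth on $(0,1)\times I$, has positive definite Hessian, and solves (3.4).*

*Proof.* Write $g(t,y,x)=u(t,y)+v(t,x)-x\cdot y\ge0$, and recall that $\Phi(z)=\sqrt{1+|z|^2}-1$.

*Step 1: strong convexity.* Take $h=\varepsilon|a-b|^2$ in (4.4), with $\varepsilon$ small, and use (4.2). For $t\in[\delta,1-\delta]$ and $a,b\in K\cap\{\psi\le N\}$ we obtain

$$
\frac{v(t,a)+v(t,b)}2-v\Big(t,\frac{a+b}2\Big)\ge c\,|a-b|^2,\qquad c=c(K,N,\delta)>0. \tag{4.6}
$$

*Step 2: the maximiser is Lipschitz.* Let $(t_0,y_0)\in\Omega$ have maximiser $x_0$, and let $U\subset D$ be a closed ball of radius $2\rho$ about $x_0$. Suppose that $t$ is near $t_0$, that $|y|\le N$, and that $(t,y)$ has a maximiser $x_1$ with $|x_1-x_0|\le\rho$ and $\psi(x_1)\le N$. We claim that

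$$
g(t,y,x)\ge c\,\Phi(x-x_1)\qquad\text{for all }x\in D, \tag{4.7}
$$

with $c>0$ independent of $(t,y,x_1)$. By (4.1) there is $N'\ge N$ such that $g\ge1$ on $U\cap\{\psi>N'\}$. On $U\cap\{\psi\le N'\}$ the claim follows from (4.6), since $g\ge0$ and $g$ vanishes at $x_1$. Outside $U$ it follows by convexity along rays from $x_1$.

In particular (4.7) holds for $g_0=g(t_0,y_0,\cdot)$. Let $\varepsilon=|t-t_0|+|y-y_0|$ be small. By (4.1) and (4.2), the functions $v(t,x)-x\cdot y$ and $v(t_0,x)-x\cdot y_0$ differ on $U\cap\operatorname{dom}\psi$ by at most $C\varepsilon(1+g_0(x))$. So a minimiser $x_1$ of the first function over $U$ satisfies $g_0(x_1)\le C\varepsilon$. Hence $|x_1-x_0|\le\rho$ and $\psi(x_1)\le C$. By convexity $x_1$ is a global minimiser.

Thus $\Omega$ contains a neighbourhood $\mathcal N$ of $(t_0,y_0)$ on which (4.7) holds with a unique maximiser $x_1=X(t,y)$. Let $X=X(t,y)$ and $X'=X(t',y')$ for two points of $\mathcal N$. Then

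$$
c|X-X'|^2\le g(t,y,X')+g(t',y',X)\le(X-X')\cdot(y-y')+C|t-t'|,
$$

and so

$$
|X-X'|\le C\big(|y-y'|+|t-t'|^{1/2}\big). \tag{4.8}
$$

It follows that $\nabla u=X$. By (4.2), $u$ is also locally Lipschitz in $t$.

*Step 3: the equation.* By Lemma 4.2 and Alexandrov's theorem, $u$ has a second order expansion at almost every point of $\Omega$. Let $(t_0,y_0)$ be such a point, and keep the notation of Step 2. Put $\Gamma_0=\Gamma(x_0)$, and let $e$ be the left side of (4.5) minus its right side at this point. We show that $e=0$.

Fix a closed ball $V$ about $y_0$ such that $[t_0,t_0+h]\times V\subset\mathcal N$ for small $h$. Take any relaxed model $S$ on $[t_0,1]$ with $\mathbb E\psi(S_1)<\infty$, and set $Y_r=y_0+\Gamma_0(B_r-B_{t_0})$. Let $\tau$ be the minimum of $t_0+h$, the exit time of $Y$ from $V$, and the exit time of $S$ from $U$. Put

$$
\gamma=\mathbb E\,g(\tau,Y_\tau,S_\tau),\qquad m=\mathbb E\,\Phi(S_\tau-x_0).
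$$

All error terms below are uniform in the model. By (4.7) and (4.8), $m\le C(\gamma+h)$. The expansion of $u$ and integration by parts give

$$
\mathbb Eu(\tau,Y_\tau)=u(t_0,y_0)+(e+f(x_0))\mathbb E[\tau-t_0]+o(h),\qquad\mathbb E[S_\tau\cdot(Y_\tau-y_0)]=\mathbb E\int_{t_0}^\tau\langle\Gamma_0,\Sigma_r\rangle dr.
$$

Jensen's inequality and Itô's formula for $\Phi(S-x_0)$ give

$$
\mathbb E[|S_r-x_0|^2;\,r<\tau]\le Cm,\qquad\mathbb E\int_{t_0}^\tau|\Sigma_r|^2dr\le Cm.
$$

Therefore

$$
\mathbb E\int_{t_0}^\tau|G(S_r,\Sigma_r)-G(x_0,\Sigma_r)|\,dr\le C\big(\sqrt h\,m+h\sqrt m\big)\le C\sqrt h\,(\gamma+h).
$$

Combining these relations with the definition of $g$, we find

$$
\mathbb E[y_0\cdot S_\tau-v(\tau,S_\tau)]+J_{t_0,\tau}(S)=u(t_0,y_0)+e\,\mathbb E[\tau-t_0]-\big(1+O(\sqrt h)\big)\gamma+o(h). \tag{4.9}
$$

We make two choices of $S$. First let $\tau'$ be the minimum of $t_0+h$ and the exit time of $Y$ from $V$, and take $S_r=\mathbb E[X(\tau',Y_{\tau'})|\mathcal F_r]$. This process stays in $U$, so $\tau=\tau'$, $\gamma=0$ and $\mathbb E[\tau-t_0]\sim h$. By the left inequality in (4.3), the left side of (4.9) is at most $u(t_0,y_0)$. Hence $e\le0$.

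Next choose $S$ with $\mathbb E[y_0\cdot S_1-\psi(S_1)]+J(S)\ge u(t_0,y_0)-h^2$. The right inequality in (4.3), together with (4.9), gives $\gamma/2\le e\,\mathbb E[\tau-t_0]+o(h)$. So $\gamma$ and $m$ are $O(h)$. It follows that $\mathbb P(\tau<t_0+h)\to0$, and hence $e\ge0$.

Thus $u$ has locally bounded weak derivatives $\partial_tu$ and $\nabla^2u$, and solves (4.5) almost everywhere. Read (4.5) as a linear equation with data $A(X)$ and $f(X)$. It is locally uniformly parabolic, and the data are Hölder continuous by (4.8). Interior Schauder regularity [15, Ch. III–IV] and bootstrapping show that $u$ is smooth.

*Step 4: the rank of $H=\nabla^2u$ is locally constant in $y$.* Write (4.5) as $\partial_tu+\mathsf F(\nabla u,\nabla^2u)=0$, where $\mathsf F(p,H)=\frac12\operatorname{tr}(A(p)H)-f(p)$. Differentiating twice gives

$$
\mathcal LH+HQ+Q^\top H=0,
$$

where, summing over repeated indices,

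$$
\mathcal L=\partial_t+\tfrac12A_{ij}\partial_{ij}+\mathsf F_{p_m}\partial_m,\qquad Q_{ml}=\tfrac12\,\partial_{p_m}A_{ij}\,\partial_{ijl}u+\tfrac12\,\mathsf F_{p_mp_n}H_{nl}.
$$

Run the diffusion $(t,Z_t)$ with generator $\mathcal L$ from $(t_0,y_0)$ until it leaves a small cylinder $[t_0,t_0+h)\times\operatorname{int}V$. Let $\dot T=Q(t,Z_t)T$ with $T_{t_0}=\mathrm{Id}$. Then $T^\top H(t,Z_t)T$ is a bounded, positive semidefinite martingale. So the invertible matrix $T_t$ maps $\ker H(t_0,y_0)$ into $\ker H(t,Z_t)$.

The diffusion therefore avoids the open set where the rank exceeds $\operatorname{rank}H(t_0,y_0)$. It is non-degenerate, so by the support theorem [22] this open set misses the cylinder. Since the rank is also lower semicontinuous, the claim follows.

*Step 5: the rank equals $\dim L$.* Fix $t$ and let $\Omega_t$ be the section of $\Omega$. The map $X(t,\cdot)$ takes values in $\operatorname{dom}\psi$ and is invariant under translations by $L^\perp$. Its fibres are the convex sets $\partial v(t,x)$, which are non-empty for $x\in I$.

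By Sard's theorem, the restriction of $X(t,\cdot)$ to $\Omega_t\cap L$ has a regular value $x_*\in I$. By the inverse function theorem, every $x\in I$ near $x_*$ has a preimage in $L$ at which the rank is $\dim L$. That preimage is isolated in a convex fibre, so it is the only one in $L$. Hence the rank is $\dim L$ whenever $X(t,y)$ is near $x_*$.

Now take any $y\in\Omega_t$. The function $\chi(x)=\varphi(x)-\varphi(x_*)-\nabla\varphi(x_*)\cdot(x-x_*)$ is strictly convex and has compact sublevel sets. For $s\ge0$ let $x(s)$ be the unique minimiser of $g(t,y,\cdot)+s\chi$. We have $\chi(x(s))\le\chi(x(0))$, so $x(s)$ stays in a compact subset of $D$. By uniqueness it depends continuously on $s$. Also $s\chi(x(s))\le g(t,y,x_*)$, so $x(s)\to x_*$ as $s\to\infty$. The continuous path

$$
y(s)=y-s\nabla\chi(x(s))\in\partial v(t,x(s))
$$

lies in $\Omega_t$ and joins $y$ to points of rank $\dim L$. By Step 4 the rank at $y$ is $\dim L$.

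Consequently $X(t,\cdot)$ is an open map into the affine hull of $I$, so its values lie in $I$. It is a diffeomorphism from $\Omega_t\cap L$ onto $I$, with inverse $\nabla v(t,\cdot)$. The Legendre relations $\partial_tv=-\partial_tu$ and $(\nabla^2v)^{-1}=\nabla^2u$ turn (4.5) into (3.4). ∎

## 5. A probabilistic analysis of optimal models

**Proposition 5.1.** *Let $S$ be a $\psi$-optimal relaxed model from $x\in I$. Then $S$ is a Bass martingale on $I$ generated by $v$, with $S_0=x$. For $0<t<1$ the law of $S_t$ is equivalent to Lebesgue measure on $I$, and $I(\operatorname{Law}S_1)=I$. The process $Y_t=\nabla v(t,S_t)$ extends continuously to $[0,1]$, solves (3.5), and satisfies $Y_1\in\partial\psi(S_1)$.*

*Proof.* Since $\psi(S_1)<\infty$ a.s., the process $S$ lives in $\bar I$. By optimality, both inequalities in (4.3) are equalities for $t=0$.

*Step 1: no jump at time $0$.* If $S_0$ is not a.s. equal to $x$, there is an $\mathcal F_0$-measurable $\xi$ with $|\xi|\le1$, $\mathbb E\xi=0$ and $\mathbb E[\xi S_0]\ne0$. Reweighting by $1\pm\xi$ gives relaxed models from two distinct points $a,b$ with midpoint $x$. Scale them to $[h,1]$, and precede them by the model of Lemma 2.1. The terminal law is unchanged. By (2.4), the gain increases by at least $c|a-b|\sqrt h-O(h)$. For small $h$ this contradicts optimality.

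*Step 2: no jump at time $1$.* Fix a vector $n$. Let $E=\{n\cdot(S_1-S_{1-})>0\}$ and $\xi=\mathbf 1_E-\mathbb P(E|\mathcal F_{1-})$. Put

$$
a=\mathbb E[(1+\xi)S_1|\mathcal F_{1-}],\qquad b=\mathbb E[(1-\xi)S_1|\mathcal F_{1-}].
$$

Their midpoint is $S_{1-}$, and $\frac12\mathbb E[\psi(a)+\psi(b)]\le\mathbb E\psi(S_1)$. Remove the final jump of $S$ and scale the result to $[0,1-h]$. For every compact convex $K\subset D$, (4.3) and (4.4) give

$$
\begin{aligned}
v(0,x)&\le\mathbb Ev(1-h,S_{1-})-J(S)+O(h)\\
&\le v(0,x)-c_K\sqrt h\;\mathbb E\big[|a-b|;\,a,b\in K\big]+O(h).
\end{aligned}
$$

So $a=b$ a.s. Now $n\cdot(a-b)=2\mathbb E[(n\cdot(S_1-S_{1-}))^+|\mathcal F_{1-}]$ and $n$ is arbitrary. Hence $S_1=S_{1-}$.

*Step 3: the dynamics inside $I$.* Exhaust $I$ by compact convex sets $K_n\subset\operatorname{ri}K_{n+1}$, with $x\in\operatorname{ri}K_1$. Let $\tau=(1-\delta)\wedge\inf\{t\ge\delta:S_t\notin K_n\}$. With $M$ as in Lemma 4.3, we have $\mathbb E[M_\tau-M_\delta]=0$. By Itô's formula and (3.4), the same quantity is the expectation of

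$$
\begin{aligned}
&\frac12\int_\delta^\tau\big\langle\Sigma-\Sigma^v,\nabla^2v\,(\Sigma-\Sigma^v)\big\rangle dt+\frac12\int_\delta^\tau\big\langle\nabla^2v,\;d\langle S^c\rangle-\Sigma\Sigma^\top dt\big\rangle\\
&\qquad+\sum_{\delta<t\le\tau}g\big(t,\nabla v(t,S_{t-}),S_t\big).
\end{aligned}
$$

A jump at $\tau$ may land outside $I$, and it is accounted for exactly by the last sum. All three terms are non-negative, so all vanish. By Proposition 4.4, a summand vanishes only if $S_t=S_{t-}$.

Let $\zeta_n>0$ be the exit time of $S$ from $K_n$, capped at $1$, and let $\zeta=\lim\zeta_n$. Letting $\delta\to0$, we see that $S$ is continuous and solves $dS=\Sigma^v(t,S)dB$ on each $[0,\zeta_n]\cap[0,1)$.

*Step 4: the boundary is not reached.* Differentiate (3.4) in $x$, using the envelope form. Itô's formula then shows that $Y$ solves (3.5) on $(0,\zeta)$. The path of $S$ stays in a compact subset of $D$, and $\int_0^1|\Sigma|^2dt<\infty$ a.s. So $Y$ has finite limits at $0$ and at $\zeta$.

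On $\{\zeta<1\}$, each $S_{\zeta_n}$ lies on the relative boundary of $K_n$, and hence $S_{\zeta-}\in D\setminus I$. Let $t\uparrow\zeta$ in

$$
v(t,z)\ge v(t,S_t)+Y_t\cdot(z-S_t),\qquad z\in D. \tag{5.1}
$$

By Lemma 4.2, $S_{\zeta-}$ is a maximiser in the definition of $u(\zeta,Y_{\zeta-})$. Proposition 4.4 puts it in $I$, which is a contradiction. Thus $\zeta=1$ a.s., and $S$ is a Bass martingale. Letting $t\uparrow1$ in (5.1) and using (4.1) gives $Y_1\in\partial\psi(S_1)$.

Finally, on $(0,1)$ the process $S$ is a diffusion in the connected set $I$, with smooth coefficients which are elliptic along $L$. Its marginals are therefore equivalent to Lebesgue measure on $I$. As $S$ is a martingale, the closed convex hull of the support of $S_1$ contains $I$. It is also contained in $\bar I$, so $I(\operatorname{Law}S_1)=I$. ∎

We have no control on $\Sigma^v$ as $t\downarrow0$, so uniqueness does not follow from smoothness alone.

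**Proposition 5.2.** *All $\psi$-optimal models from a given $x\in I$ have the same law of $(S,B)$, and $S$ is adapted to the filtration of $B$.*

*Proof.* By Proposition 5.1, these models solve the same stochastic differential equation. The Yamada–Watanabe construction [14, Sec. 5.3.D] places any two of them on one filtered space with a common $B$. They remain true martingales there, since uniform integrability along exit times depends only on the law. So it suffices to prove that two $\psi$-optimal models $S,S'$ on the same space, with the same $B$, coincide.

Let $\Lambda$ be the càdlàg martingale

$$
\Lambda_t=\mathbb E\Big[\int_0^1\big(|\langle\Gamma(S),\Sigma\rangle|+|\langle\Gamma(S'),\Sigma'\rangle|\big)dr\,\Big|\,\mathcal F_t\Big].
$$

The submartingale $M$ of Lemma 4.3 has constant mean. Hence $v(t,S_t)=\mathbb E[\psi(S_1)-\int_t^1G\,|\mathcal F_t]$ for $t>0$. Take $t,h\in(0,\frac14]$, and scale the part of $S$ after time $t$ to $[t+h,1]$. Here $1-\theta\le2h$, so (2.4) and (2.2) give $v(t+h,S_t)\le v(t,S_t)+2h\Lambda_t$ a.s. By continuity of $S$ and $v$, almost surely

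$$
v(t+h,S_t)\le v(t,S_t)+2h\Lambda_{t-}\qquad\text{for all }t,h\in(0,\tfrac14], \tag{5.2}
$$

and the same holds for $S'$.

Conditioning on an event in $\mathcal F_0$ preserves optimality, because $S_0=S_0'=x$. So we may assume $\Lambda_0<N$ for a constant $N$. Let $K$ be a compact convex neighbourhood of $x$ in $I$, and let $0<\eta\le\frac14$. Let $\tau>0$ be the first time at which $\Lambda>N$, or $S$ or $S'$ leaves $K$, or $\int_0^t(1+|\Sigma|+|\Sigma'|)dr$ reaches $\eta$.

Put $\Delta=S-S'$ and $\hat S=(S+S')/2$. Use (4.4) at time $\tau$ with $h=\varepsilon|\Delta_\tau|^2$ and $\varepsilon$ small, and then (5.2). This gives

$$
\tfrac12v(\tau,S_\tau)+\tfrac12v(\tau,S'_\tau)-v(\tau,\hat S_\tau)\ge c|\Delta_\tau|^2,
$$

where $c>0$ depends on $K$ and $N$ but not on $\eta$. The left inequality in (4.3) holds for $\hat S$, and is an equality for $S$ and $S'$. Therefore

$$
c\,\mathbb E|\Delta_\tau|^2\le\tfrac12J_{0,\tau}(S)+\tfrac12J_{0,\tau}(S')-J_{0,\tau}(\hat S).
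$$

The function $G$ is smooth in $x$ and affine in $\Sigma$. So the right side is at most

$$
C\,\mathbb E\int_0^\tau\Big(|\Delta|^2(1+|\Sigma|+|\Sigma'|)+|\Delta|\,|\Sigma-\Sigma'|\Big)dt\le C'\sqrt\eta\;\mathbb E|\Delta_\tau|^2 .
$$

Here we used Doob's inequality and $\mathbb E\int_0^\tau|\Sigma-\Sigma'|^2dt=\mathbb E|\Delta_\tau|^2$, and $C'$ does not depend on $\eta$. For small $\eta$ this forces $\Delta=0$ on $[0,\tau]$. After $\tau$ the coefficient $\Sigma^v$ is locally Lipschitz, so $S=S'$ throughout. ∎

## 6. Structure of the optimiser

By Proposition 4.1 we can fix potentials $\psi_k\in C_\varphi$, with value functions $v_k$, such that

$$
\int\psi_k\,d\mu_1-\int v_k(0,\cdot)\,d\mu_0\le\mathbf P(\mu_0,\mu_1)+2^{-k}. \tag{6.1}
$$

Call a relaxed model $S$ on $[0,1]$ from a point $x$ *good* if

$$
\mathbb E\psi_k(S_1)-J(S)-v_k(0,x)\longrightarrow0.
$$

This quantity is non-negative, and it does not change when an affine function is subtracted from $\psi_k$. Write $I(S)=I(\operatorname{Law}S_1)$, and let $\ell^x_k$ be an affine function supporting $\psi_k$ at $x$. For a good model,

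$$
\mathbb E(\psi_k-\ell_k^x)(S_1)=\mathbb E\psi_k(S_1)-\psi_k(x)\le\mathbb E\psi_k(S_1)-v_k(0,x)+\kappa
$$

is bounded in $k$. By (2.1), the functions $\psi_k-\ell^x_k\ge0$ are then pointwise bounded on $I(S)$. Recall that a pointwise bounded sequence of convex functions on a relatively open convex set has a pointwise convergent subsequence [20, Thm. 10.9].

**Lemma 6.1.** *Let $I'\subset D$ be relatively open and convex, and let $\ell_k\le\psi_k$ be affine. Suppose that, along a subsequence, $\psi_k-\ell_k$ converges on $I'$ to a finite limit. Extend this limit by $+\infty$, and let $\psi$ be its l.s.c. envelope on $D$. If $S$ is good and $I(S)\subset I'$, then $\psi$ is a potential, $S$ is $\psi$-optimal, and $I(S)=I'$.*

*Proof.* We may take $\ell_k=0$, and we work along the subsequence. The starting point $x$ of $S$ lies in $I'=I_\psi$. For $z\in\overline{I'}\cap D$ and $0<\lambda<1$, convexity gives

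$$
\psi(x+\lambda(z-x))\le(1-\lambda)\psi(x)+\lambda\liminf\psi_k(z).
$$

Letting $\lambda\uparrow1$ yields $\psi(z)\le\liminf\psi_k(z)$. Since $S_1\in\overline{I'}\cap D$, Fatou's lemma gives $\mathbb E\psi(S_1)\le\liminf\mathbb E\psi_k(S_1)$.

Let $\tilde S$ be a relaxed model from $x$ with finitely many terminal values, all in $I'$. Then

$$
\begin{aligned}
\mathbb E\psi(\tilde S_1)-J(\tilde S)&=\lim\big(\mathbb E\psi_k(\tilde S_1)-J(\tilde S)\big)\ge\limsup v_k(0,x)\\
&=\limsup\mathbb E\psi_k(S_1)-J(S)\ge\mathbb E\psi(S_1)-J(S).
\end{aligned}
$$

By Lemma 2.2 with $x_*=x$, such models suffice in (3.2). So $\psi$ is a potential and $S$ is $\psi$-optimal. Proposition 5.1 gives $I(S)=I'$. ∎

We shall use an elementary fact: if two relatively open convex sets meet, then both lie in the relative interior of the convex hull of their union.

**Lemma 6.2.** *If $S$ and $S'$ are good, then $I(S)$ and $I(S')$ are equal or disjoint.*

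*Proof.* Let $x,x'$ be the starting points, and suppose that $z\in I(S)\cap I(S')$. Consider the affine functions

$$
\ell_k^{x'}-\ell_k^x=(\psi_k-\ell_k^x)-(\psi_k-\ell_k^{x'}).
$$

They are bounded below at each point of $I(S')$, and bounded above at $z$. As $I(S')$ is relatively open, they are bounded at each of its points. So $\psi_k-\ell_k^x$ is pointwise bounded on $I(S)\cup I(S')$, and hence on its convex hull. Apply Lemma 6.1 to both models, with $I'$ the relative interior of that hull. ∎

*Proof of Theorems 3.1 and 3.3.* Let $\mathcal I$ be the family of sets $I(S)$ with $S$ good. Its members are pairwise disjoint by Lemma 6.2. For $I\in\mathcal I$, choose one good model with $I(S)=I$, say from $x$, and a subsequence along which $\psi_k-\ell_k^x$ converges on $I$. Let $\psi_I$ be the potential given by Lemma 6.1.

Every good model $S'$ from a point of $I$ has $I(S')=I$, so it is $\psi_I$-optimal by the same lemma. By Propositions 5.1 and 5.2, it is a Bass martingale, it is adapted to its Brownian motion, and its joint law with that Brownian motion is determined by its starting point.

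Now let $S$ be any relaxed maximiser for $\mathbf P(\mu_0,\mu_1)$, realised on the canonical space of $(S_{0-},S,B)$. For $\mu_0$-a.e. $x$, the conditional law given $S_{0-}=x$ is a relaxed model $S^x$ from $x$, with the same $\Sigma$. By (6.1),

$$
\int\sum_k\big(\mathbb E\psi_k(S_1^x)-J(S^x)-v_k(0,x)\big)\,\mu_0(dx)<\infty.
$$

So $S^x$ is good for $\mu_0$-a.e. $x$. It follows that $S$ is a model, that it is adapted to $(S_0,B)$, and that the law of $(S,B)$ does not depend on the maximiser. With (3.1) and Proposition 4.1, this proves Theorem 3.1. Proposition 5.1 gives all of Theorem 3.3 except for two assertions, which we now check.

*Uniqueness of $\psi_I$.* The marginals of $S^x$ have full support in $I$. So its law, jointly with $B$, determines $\Sigma^v$ and hence $\nabla^2v$ on $(0,1)\times I$. By (4.1), $v(t,\cdot)\to\psi_I$ as $t\uparrow1$. Thus $\psi_I$ is determined up to an affine function.

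*Maximality.* Let $\pi'$ be a martingale coupling of $\mu_0$ and $\mu_1$. By (6.1),

$$
\iint(\psi_k-\ell_k^x)\,d\pi'_x\,\mu_0(dx)=\int\psi_k\,d(\mu_1-\mu_0)\le\mathbf P(\mu_0,\mu_1)+1+\kappa.
$$

By Fatou's lemma, for $\mu_0$-a.e. $x$ the inner integral is bounded along a subsequence. By (2.1), along this subsequence $\psi_k-\ell_k^x$ is pointwise bounded on $I'=I(\frac12\pi_x+\frac12\pi'_x)$. Both $I(\pi_x)$ and $I(\pi'_x)$ contain $x$, so $I(\pi_x)\subset I'$. Lemma 6.1 gives $I'=I(\pi_x)$. Hence $\operatorname{supp}\pi_x'\subset\overline{I(\pi_x)}$. ∎

## 7. Relations with the known classes of Bass martingales

*Proof of Corollary 3.4.* Let $O$ be an open ball with rational centre and radius such that $\mu_1(O)>0$. Let $A_O$ be the set of $x$ for which $\overline{I(\pi_x)}$ misses $O$. By Theorem 3.3, no martingale coupling charges $A_O\times O$. Irreducibility gives $\mu_0(A_O)=0$. Hence $I(\pi_x)=I(\mu_1)$ for $\mu_0$-a.e. $x$, and one potential serves for all starting points.

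Under the additional hypotheses, $\Pi=\mathrm{Id}$ and $f$ is constant. Replacing $u$ by $u-tf$ turns (4.5) into the equation in (1.1). Moreover $S_t=\nabla u(t,Y_t)$ by Proposition 4.4. If $\sigma^i$ denotes the $i$-th row of $\sigma$, then $\partial_{x_i}G(S,\Sigma)=-\bar\sigma^i\cdot\sigma^i/S^i$. So (3.5) reads

$$
S^i_t\,dY^i_t=\bar\sigma^i\cdot(dB_t-\sigma^i_t\,dt)=:dW^i_t.
$$

By Girsanov's theorem, $B-\int\sigma^idt$ is a Brownian motion under $\mathbb P^i$. ∎

Two special cases return the known processes.

*The arithmetic case.* Take $D=\mathbb R^d$, $\varphi=|x|^2/2$ and $\bar\Sigma=\mathrm{Id}$. Then (4.5) is the backward heat equation with a constant source, and by (3.5) $Y$ is a Brownian motion in $L$. The relation $Y_1\in\partial\psi_I(S_1)$ says that $S_1$ is the gradient of a convex function at $Y_1$. We recover the existence of Bass martingales from [3] and the decomposition from [21].

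*One asset.* Take the geometric case with $d=1$ and $\bar\sigma=1$, and let $u$ be as in (1.1). Itô's formula gives $du(t,Y_t)=S_t\,dY_t=dW^1_t$. The spatial inverse $w(t,\cdot)$ of $u(t,\cdot)$ satisfies

$$
\partial_tw+\tfrac12\partial_{xx}w=-\frac1{\partial_yu}\Big(\partial_tu+\frac{\partial_{yy}u}{2(\partial_yu)^2}\Big)=0,\qquad\frac1{S_t}=\partial_xw\big(t,u(t,Y_t)\big).
$$

So under $\mathbb P^1$ the process $1/S$ is a monotone space-time harmonic function of a Brownian motion. This is the description found in [4, 6].

## 8. Calibration to several maturities and to index options

Markets do not quote the joint law of several assets. They quote options on single names, on indices and on cross rates. Such data confine the marginals to a convex set, and this is enough for uniqueness.

Fix $\mu_0\in\mathcal P_\varphi$, dates $0=t_0<\dots<t_N=1$, and a compact convex set $\mathcal K\subset\mathcal P_\varphi^N$. Call a process *calibrated* if it starts with law $\mu_0$ and its laws at $t_1,\dots,t_N$ form an element of $\mathcal K$.

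**Corollary 8.1.** *Suppose that some discrete-time martingale is calibrated. Then the cost $\mathbb E\int_0^1|\Sigma_t-\bar\Sigma(S_t)|_{S_t}^2dt$ has a minimiser among calibrated models, and it is unique in law. It is adapted to $(S_0,B)$, and on each $[t_{j-1},t_j]$ it has the structure described in Theorem 3.3.*

*Proof.* By scaling, our results hold on every interval. The tuples in $\mathcal K$ which increase in convex order from $\mu_0$ form a non-empty compact set. On this set the sum of the $N$ optimal costs is lower semicontinuous, by (3.1) and Lemma 2.3. Take a minimising tuple, and concatenate the optimisers of Theorem 3.1 using a single Brownian motion. This gives a minimiser. It also shows that every minimiser is optimal on each interval for its own marginals.

Mix two minimisers by an initial coin toss. The mixture is calibrated, since $\mathcal K$ is convex, and so it is again a minimiser. Apply Theorem 3.1 on the successive intervals. This yields one functional $\Theta$ such that $S=\Theta(S_0,B)$ almost surely under the mixture, and hence under both components. The law of $(S_0,B)$ is the same under both, so they coincide. ∎

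In the geometric case one may prescribe the law of each $S^i_{t_j}$, with finite first and logarithmic moments, together with the prices of any family of continuous European payoffs of at most linear growth. Examples are the index calls $(\sum_iw_iS^i_{t_j}-K)^+$ and the cross-rate calls $(S^i_{t_j}-KS^k_{t_j})^+$. The resulting set $\mathcal K$ is convex and closed. It is compact because the single-name laws give tightness and fix the integral of $\varphi$. So if any martingale fits these prices, there is exactly one calibrated model closest to the reference. Between maturities its volatilities and covariances are functions of $(t,S_t)$, smooth on each irreducible component.
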